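# Large solutions of fractional Hamilton–Jacobi equations: critical exponents, sharp ranges and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\mathcal Iu+|Du|^p+\lambda u=f$ in a bounded domain with zero exterior data, where $\mathcal I$ is a fully nonlinear stable operator of order $2s\in(1,2)$. We determine, among all $p>0$, the exponents for which a solution can tend to $+\infty$ or to $-\infty$ at the boundary. This includes the critical exponents $p=\frac{1+s}{2-s}$ and $p=2s$, left open by Dávila, Quaas and Topp, where we find new logarithmic profiles. For every $p\le 2s$ we construct a family of solutions indexed by $C(\partial\Omega)$. We also prove a universal upper bound for integrable subsolutions, which shows that the positive scale solution is unique and maximal.

## 1. Introduction

### 1.1. Setting

Let $s\in(1/2,1)$ and let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. We write $d(x)$ for the distance to $\partial\Omega$, $\bar x$ for the nearest boundary point, and $\nu$ for the inner unit normal. **Functions on $\Omega$, including constants, are always extended by zero outside $\Omega$.** Let
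$$
\mathcal Iu=\inf_i\sup_jL_{ij}u,\qquad L_{ij}u(x)=\mathrm{P.V.}\int_{\mathbb R^N}(u(x+z)-u(x))K_{ij}(z)\,dz,
$$
where $K_{ij}(z)=a_{ij}(z/|z|)|z|^{-N-2s}$. The $a_{ij}$ are even and measurable, and lie between two fixed positive constants. We consider viscosity solutions $u\in C(\Omega)\cap L^1(\Omega)$ of
$$
F[u]:=-\mathcal Iu+|Du|^p+\lambda u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{P}
$$
Integrability is needed for $\mathcal Iu$ to be defined. Throughout we assume
$$
f\in C(\Omega),\qquad d^{2s}f\in L^\infty(\Omega),\qquad \lambda>-\lambda_0,\quad \lambda_0:=\inf_{x\in\Omega,\,i,\,j}\int_{\Omega^c}K_{ij}(x-y)\,dy .
$$
Put
$$
p_1=s+\tfrac12,\qquad p_2=\frac{1+s}{2-s},\qquad \beta=\frac{p-2s}{p-1}\quad(p>1).
$$
Then $1<p_1<p_2<2s$ and $(\beta-1)p=\beta-2s$. At $p=p_1,p_2,2s$ the exponent $\beta$ equals $-1,\ s-1,\ 0$ respectively. All boundary limits below are uniform as $d\to0$.

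### 1.2. Previous results

For the Laplacian, Lasry and Lions [12] proved that there is a unique large solution when $1<p\le2$ and $\lambda>0$. To my knowledge, the best result for (P) is that of Dávila, Quaas and Topp [9, Theorem 1.1]. For bounded $f$, and for certain unbounded $f$ in their Section 5, they construct:

- for $0<p<p_2$ and each constant $t\ne0$, a solution with $u\sim td^{s-1}$;
- for $p_1<p<p_2$, a solution of order $d^\beta$ (the positive scale solution);
- for $p_2<p<2s$, a solution of order $-d^\beta$.

Their theorem has no uniqueness or nonexistence statement. They leave $p=p_2$ and $p=2s$ open, and suggest looking for a logarithmic profile at $p=2s$.

For equations without a gradient term, continuous data for $d^{1-s}u$ were treated by Abatangelo [1] for the fractional Laplacian, and in [10] for $\mathcal I$. Quaas and Topp [13] recently treated $p_1<p\le2s$ for the *censored* fractional Laplacian. They obtain uniqueness among solutions with a prescribed growth rate, and the profile $\log(1/d)$ at $p=2s$. That is a different operator, and we shall see that (P) behaves differently.

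### 1.3. Results

For $\phi:\mathbb R\to\mathbb R$ vanishing on $(-\infty,0]$, let
$$\Lambda\phi(r)=\mathrm{P.V.}\int_{\mathbb R}(\phi(r+t)-\phi(r))|t|^{-1-2s}dt .$$
For $-1<\tau<2s$ one has the classical formula
$$
\Lambda r_+^\tau=c(\tau)r^{\tau-2s},\qquad c(\tau)=\frac{\Gamma(1+\tau)\Gamma(2s-\tau)\sin\pi(\tau-s)}{\Gamma(1+2s)\sin\pi s}.
$$
Indeed, $c(\tau)$ is the finite part of $\int_0^\infty t^\tau|1-t|^{-1-2s}dt$, namely $\mathrm B(1+\tau,-2s)+\mathrm B(2s-\tau,-2s)$. Differentiating under the integral gives $c''>0$ (cf. [8]). Moreover $c>0$ on $(-1,s-1)$, $c<0$ on $(s-1,s)$, and
$$
c(s-1)=0,\qquad c'(s-1)<0,\qquad c''(s-1)=-\tfrac2s\,c'(s-1),\qquad c(0)=-\tfrac1{2s}. \tag{1.1}
$$
For $\xi\in\partial\Omega$ set
$$
A_{ij}(\xi)=\frac12\int_{S^{N-1}}|e\cdot\nu(\xi)|^{2s}a_{ij}(e)\,de,\qquad A=\inf_i\sup_jA_{ij},\qquad G_0=A^{1/(p-1)}\quad(p>1).
$$
These functions are positive and Lipschitz. They are constant for the fractional Laplacian. For anisotropic operators, the leading coefficient of the scale solutions depends on the boundary point through $G_0$.

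**Theorem A (sharp ranges).** *Let $p>0$.*

1. *There is a solution with $u\to+\infty$ at $\partial\Omega$ if and only if $p<p_2$. If $p\ge p_2$, all subsolutions are bounded above by one constant.*
2. *There is a solution with $u\to-\infty$ at $\partial\Omega$ if and only if $p\le 2s$. If $p>2s$, every subsolution is bounded.*
3. *There is a solution with $d^{1-s}u\to+\infty$ if and only if $p_1<p<p_2$. This solution $u_\infty$ is unique, lies above every subsolution, and satisfies*
$$u_\infty=(T_+G_0(\bar x)+o(1))\,d^\beta,\qquad T_+=\big(c(\beta)/|\beta|^p\big)^{1/(p-1)}.$$
4. *There is never a solution with $d^{1-s}u\to-\infty$.*

For $p_2\le p\le 2s$ we define two functions $\Phi,\Psi$ of small $r>0$. Write $\ell=\log(1/r)$.

If $p_2<p<2s$, let $\sigma$ be the unique root in $(\beta,0)$ of $c(\sigma)=p\sigma c(\beta)/\beta$, and put
$$\Phi=Tr^\beta,\qquad \Psi=r^\sigma,\qquad T^{p-1}=|c(\beta)|/|\beta|^p.$$
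At the two critical exponents put
$$
\Phi=Tr^\beta\ell^\alpha\Big(1+\mu\frac{\log\ell}{\ell}\Big),\qquad \Psi=r^\beta\ell^{\alpha-1},
$$
with the following constants.

| $p$ | $\beta$ | $\alpha$ | $T^{p-1}$ | $\mu$ |
|---|---|---|---|---|
| $p_2$ | $s-1$ | $-\dfrac{2-s}{2s-1}$ | $\dfrac{\alpha\,c'(s-1)}{(1-s)^p}$ | $\dfrac{(2-s)(1+s)}{s(1-s)(2s-1)}$ |
| $2s$ | $0$ | $\dfrac{2s}{2s-1}$ | $\dfrac1{2s\,\alpha^p}$ | $\alpha^2c'(0)$ |

In all cases $\Psi\to\infty$ and $\Psi=o(\Phi)$ as $r\to0$.

**Theorem B (the range $p_2\le p\le2s$, endpoints included).**

1. *For every $h\in C(\partial\Omega)$ there is a solution with*
$$u=-G_0(\bar x)\Phi(d)+(h(\bar x)+o(1))\Psi(d). \tag{1.2}$$
2. *This solution is unique if $\mathcal I$ is linear or, more generally, if $\mathcal I=\inf_{i,j}L_{ij}$. For general $\mathcal I$ and any $h$, the solution with datum $h+t$ is unique for all but countably many $t\in\mathbb R$.*
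3. *The leading profile is forced, in the sense that every unbounded solution satisfies*
$$\liminf_{d\to0}\frac{u}{G_0(\bar x)\Phi(d)}\le-1\le\limsup_{d\to0}\frac{u}{G_0(\bar x)\Phi(d)}.$$

Thus at $p=2s$ there are solutions of order $-(\log\frac1d)^{2s/(2s-1)}$, while every solution with $u=O(\log\frac1d)$ is bounded.

**Theorem C (the range $0<p<p_2$).** *For every $h\in C(\partial\Omega)$ there is exactly one solution $u_h$ with $d^{1-s}u_h-h(\bar x)\to0$. The map $h\mapsto u_h$ is nondecreasing. If $p>p_1$, the solutions with constant data $t$ increase to $u_\infty$ as $t\to\infty$.*

Apart from the three existence statements of [9] listed above, these results appear to be new even for the fractional Laplacian. For nonconcave $\mathcal I$, I do not prove uniqueness in Theorem B for every $h$.

The main difficulty in Theorem A is that a subsolution is only known to be integrable, so it cannot be compared with barriers near $\partial\Omega$. Section 5 overcomes this by a local estimate that is sublinear in the nonlocal tail, followed by an iteration in $L^q(\partial\Omega)$.

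## 2. Viscosity tools

The letter $C$ denotes positive constants that may change from line to line.

Let $u\in L^1(\Omega)$ be real-valued and upper semicontinuous. The inequality $F[u]\le g$ has the usual meaning, as in [3, 9]. Whenever a $C^2$ function $\varphi$ touches $u$ from above at $x$ in a ball $B_\delta(x)\Subset\Omega$, the function equal to $\varphi$ in that ball and to $u$ elsewhere satisfies the inequality at $x$. Supersolutions are defined symmetrically. If $U\in C^2(\Omega)\cap L^1(\Omega)$, then $F[U]$ is continuous in $\Omega$, by continuity of translations in $L^1$.

Since $-L_{ij}\chi_\Omega(x)=\int_{\Omega^c}K_{ij}(x-y)dy\ge\max(\lambda_0,C^{-1}d^{-2s})$ and $\lambda>-\lambda_0$, we have $-L_{ij}\chi_\Omega+\lambda\ge C^{-1}d^{-2s}$ in $\Omega$. Hence, for $M\ge0$ and every constant $M'\ge C(1+M)$,
$$
\begin{aligned}
F[U]\le Md^{-2s}&\ \Longrightarrow\ U-M'\text{ is a subsolution of (P)},\\
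F[U]\ge -Md^{-2s}&\ \Longrightarrow\ U+M'\text{ is a supersolution of (P)}.
\end{aligned}\tag{2.1}
$$
Let $F^*$ be $F$ with $\mathcal I$ replaced by $\mathcal M^-=\inf_{i,j}L_{ij}$. Then (2.1) also holds for $F^*$. If $p\ge1$, $u$ is a subsolution, and $w\in C^2(\Omega)\cap L^1(\Omega)$ satisfies $F^*[w]\le f$, then convexity gives
$$
F[(1-\varepsilon)u+\varepsilon w]\le f\qquad(0<\varepsilon<1). \tag{2.2}
$$
The use of convex combinations to prove uniqueness follows [12].

**Lemma 2.1.** *Let $V,g\in C(\Omega)$ with $V\ge0$. If $F[u]+Vu\le g$, $F[v]+Vv\ge g$ and $\limsup_{d\to0}(u-v)\le0$, then $u\le v$.*

*Proof.* Suppose $M=\sup(u-v)>0$. All maximum points lie in some open $\Omega'\Subset\Omega$. Maximize $u(x)-v(y)-|x-y|^2/\varepsilon$ on $\overline{\Omega'}\times\overline{\Omega'}$. Along a subsequence, the maximizers $x_\varepsilon,y_\varepsilon$ tend to a maximum point $x_0$ of $u-v$, with $u(x_\varepsilon)\to u(x_0)$ and $v(y_\varepsilon)\to v(x_0)$. Fix $r$ with $B_{2r}(x_0)\subset\Omega'$.

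Subtract the two viscosity inequalities. The gradient terms cancel, and the balls $|z|<\delta$ contribute $O(\delta^{2-2s}/\varepsilon)$. For $\delta\le|z|<r$, maximality gives
$$u(x_\varepsilon+z)-u(x_\varepsilon)\le v(y_\varepsilon+z)-v(y_\varepsilon).$$
Let $\delta\to0$ and then $\varepsilon\to0$, using continuity of translations in $L^1$ on $|z|\ge r$. We obtain
$$
(\lambda+V(x_0))M\le\sup_{i,j}\int_{|z|\ge r}\big((u-v)(x_0+z)-M\big)K_{ij}(z)\,dz\le-\lambda_0M,
$$
a contradiction. ∎

Together with (2.1) this gives the form of comparison that we use most often.

**Corollary 2.2.** *Let $U\in C^2(\Omega)\cap L^1(\Omega)$ and $M\ge0$.*

- *If $F[U]\le Md^{-2s}$ and a supersolution $v$ satisfies $v\ge U$ near $\partial\Omega$, then $v\ge U-C(1+M)$ in $\Omega$.*
- *If $F[U]\ge-Md^{-2s}$ and a subsolution $u$ satisfies $u\le U$ near $\partial\Omega$, then $u\le U+C(1+M)$ in $\Omega$.*

*The constant $C$ depends only on the data of (P). In particular it does not depend on the neighbourhood of $\partial\Omega$.*

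We use the standard stability theorem and Perron's method [3, 5] for families dominated by a fixed function in $C(\Omega)\cap L^1(\Omega)$. The proofs for bounded functions need only one change. If $u$ is the upper half-relaxed limit of $u_n$ and $x_n\to x$, then $(u_n(x_n+\cdot)-u(x+\cdot))^+\to0$ in $L^1$ by Vitali's theorem. So the tail integrals pass to the limit uniformly in $i,j$.

Perron's method and Lemma 2.1 therefore give a continuous solution of $F[u]+Vu=g$ between any ordered continuous sub- and supersolution whose difference tends to $0$ at $\partial\Omega$.

**Lemma 2.3.** *Let $p\le2$. Let $u_n\in C(\Omega)$ satisfy $|u_n|\le w$ for some $w\in C(\Omega)\cap L^1(\Omega)$. Suppose that in each $\Omega'\Subset\Omega$ we have $F[u_n]=f$ for large $n$. Then a subsequence converges locally uniformly to a solution of (P).*

*Proof.* By stability it suffices to prove a local $C^{1/2}$ bound. We use the Ishii–Lions method [11, 4]. Let $B_{3r}(x_0)\Subset\Omega$, let $u=u_n$, and let $|u|\le M$ on this ball. Put $\psi(x)=2M|x-x_0|^2/r^2$ and $\omega(z)=|z|^{1/2}$. Suppose that
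$$u(x)-u(y)-H\omega(x-y)-\psi(x)$$
has a positive maximum over $\overline B_{3r}(x_0)\times\overline B_{3r}(x_0)$ at $(x,y)$. Then $|x-x_0|<r$, and $b=x-y$ satisfies $0<|b|\le(2M/H)^2<r$ for large $H$.

Write $\Delta_zu(x)=u(x+z)+u(x-z)-2u(x)$. Moving $x$ and $y$ together, and then separately, gives
$$
\Delta_zu(x)-\Delta_zu(y)\le C|z|^2+2H\min\{0,\Delta_z\omega(b)\}\qquad(|z|<r).
$$
For a small fixed $\eta$, on the cone $\{|z|\le\eta|b|,\ |z\cdot b|\ge(1-\eta)|z||b|\}$ we have $\Delta_z\omega(b)\le-C^{-1}|b|^{-3/2}|z|^2$. The integrals over $|z|\ge r$ are bounded. Subtract the viscosity inequalities and let the test radius tend to $0$. With $q=HD\omega(b)$ we get
$$
C^{-1}|q|\,|b|^{1-2s}\le C+|q|^p-|q+D\psi(x)|^p\le C(1+|q|).
$$
As $H\to\infty$ we have $|q|\to\infty$ and $b\to0$, so this is impossible for large $H$. Hence $u(x_0)-u(y)\le H|x_0-y|^{1/2}$ in $B_{3r}(x_0)$, with $H$ independent of $n$ and locally uniform in $x_0$. ∎

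**Lemma 2.4.** *Let $p\le 2$ and $W\in C^2(\Omega)$. Suppose that $\underline U\le W\le\overline U$ for some continuous subsolution $\underline U$ and continuous supersolution $\overline U$. Then there is a solution that lies above every subsolution $\le W$ and below every supersolution $\ge W$.*

*Proof.* Fix a positive $\rho\in C^2(\Omega)$ equal to $d$ near $\partial\Omega$. Choose $M_n$ with $M_n\rho>\overline U-\underline U$ on $\{d\ge1/n\}$. Then choose $0\le V_n\in C(\Omega)$, vanishing on $\{d\ge2/n\}$, such that
$$M_n\rho V_n\ge|F[W\pm M_n\rho]-f|\quad\text{on }\{d\le1/n\}.$$
Consider the equation $F[u]+V_n(u-W)=f$. Every subsolution of (P) below $W$ is a subsolution of it, and likewise for supersolutions above $W$. By the choice of $M_n$ and $V_n$, the function $\max(\underline U,W-M_n\rho)$ is a subsolution and $\min(\overline U,W+M_n\rho)$ is a supersolution. Hence there is a solution $u_n$ between them, and $u_n-W\to0$ at $\partial\Omega$.

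By Lemma 2.1, $u_n$ lies above every subsolution of (P) that is $\le W$, and below every supersolution that is $\ge W$. Now apply Lemma 2.3. ∎

## 3. Functions of the distance

Fix a small $\delta_0\in(0,1)$ and a function $\rho\in C^2(\mathbb R^N)$, bounded together with its first and second derivatives. We take $\rho$ positive in $\Omega$, negative outside $\overline\Omega$, and equal to the signed distance within distance $2\delta_0$ of $\partial\Omega$. Since $|B_R(x)\cap\{0<\rho<t\}|\le CR^{N-1}t$, we have
$$
\int_{B_R(x)\cap\{0<\rho<t\}}\rho^{-m}\le CR^{N-1}t^{1-m}\qquad(0<m<1,\ \ R,t>0). \tag{3.1}
$$

A *profile* is a function $\phi\in C^2(0,\infty)$, extended by zero to $(-\infty,0]$. Put
$$\|\phi\|_m=\sup_{r>0}r^m\big(|\phi|+r|\phi'|+r^2|\phi''|\big).$$
A *multiplier* is a Lipschitz function $g\in C^2(\Omega)$ with $d\,|D^2g|$ bounded. Products of multipliers are multipliers.

For $p>1$ there is a positive multiplier $G$ with $G(x)=G_0(\bar x)+O(d)$. To construct it, extend $G_0$ to a positive Lipschitz function on $\mathbb R^N$, and let $G(x)$ be the value at $x$ of its mollification at scale $\rho(x)$.

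The next lemma extends the computations for pure powers in [9, 10].

**Lemma 3.1.** *Let $0<m<1$, let $g$ be a multiplier, and let $r=d(x)<\delta_0$. Then*
$$
\big|L_{ij}(g\,\phi(\rho))(x)-g(x)A_{ij}(\bar x)\Lambda\phi(r)\big|\le C\|\phi\|_m\,r^{1-2m-2s}.
$$
*The constant is uniform in $i,j$ and locally uniform in $m$. In particular, the error is $O(r^{-2s})$ when $m\le1/2$.*

*Proof.* Assume $\|\phi\|_m=1$. Let $\rho_x(y)=r+\nu(\bar x)\cdot(y-x)$, so that $|\rho(y)-\rho_x(y)|\le C_1|y-x|^2$. Polar coordinates give $L_{ij}(\phi(\rho_x))(x)=A_{ij}(\bar x)\Lambda\phi(r)$, as in [14]. It remains to estimate $L_{ij}w_1(x)$ and $L_{ij}w_2(x)$, where
$$w_1=\phi(\rho)-\phi(\rho_x),\qquad w_2=(g-g(x))\phi(\rho).$$
Both functions vanish at $x$. On $B_{r/2}(x)$ we have $|w_1(y)|\le Cr^{-m-1}|y-x|^2$ and $|D^2w_2|\le Cr^{-m-1}$. So this ball contributes $O(r^{1-m-2s})$.

Let $R\ge r/2$. Since $\rho\le CR$ on $B_R(x)$, (3.1) gives $\int_{B_R(x)}|w_2|\le CR^{N+1-m}$. For $w_1$, put $t=C_1R^2$ and split $B_R(x)$ into two parts.

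- Where $\rho_x\le2t$ we have $\rho\le3t$. Each of the two terms of $w_1$ has integral at most $CR^{N-1}t^{1-m}$ in absolute value.
- Where $\rho_x>2t$ we have $|w_1|\le Ct\rho_x^{-m-1}$, which gives the same bound.

Hence $\int_{B_R(x)}|w_1|\le CR^{N+1-2m}$. Multiply these bounds by $R^{-N-2s}$ and sum over $R=2^nr$, $n\ge0$. The sums converge because $2s>1$, and they are $O(r^{1-2m-2s})$. ∎

On $\{d\ge\delta\}$, the function $F[g\phi(\rho)]$ is bounded in terms of $\delta$, $g$ and $\|\phi\|_m$, locally uniformly in $m$. The same holds for finite sums. So for such functions the inequalities in (2.1) need only be checked near $\partial\Omega$.

Since $c(s-1)=0$ and $1-s<1/2$, Lemma 3.1 gives, for every $p>0$,
$$
F[t\rho^{s-1}]\ge-C|t|\,d^{-2s}\qquad(t\in\mathbb R). \tag{3.2}
$$

*Proof of Theorem A(4).* If $d^{1-s}u\to-\infty$, then (3.2) and Corollary 2.2 give $u\le-t\rho^{s-1}+C(1+t)$ for all $t>0$. This is impossible at a point where $\rho^{s-1}>C$. ∎

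## 4. Existence and uniqueness for $p<p_2$

We prove Theorem C, except for its last assertion, which is proved in Section 6.

Let $\bar p=\max(p,1)$. Since $\bar p<p_2$, we can choose $\theta\in(s-1,0)$ with $\theta-2s<(s-2)\bar p$. For $k\in C^2(\mathbb R^N)$ put $U_k^\pm=k\rho^{s-1}\pm\rho^\theta$. By Lemma 3.1 and $c(\theta)<0$, near $\partial\Omega$ we have
$$
L_{ij}(k\rho^{s-1})=O(d^{-2s}),\qquad L_{ij}\rho^\theta\le-C^{-1}d^{\theta-2s},\qquad |DU_k^\pm|^{\bar p}=o(d^{\theta-2s}).
$$
Therefore $F[U_k^+]\ge-Cd^{-2s}$ and, for every $M>0$,
$$
-\mathcal M^-U_k^-+M|DU_k^-|^{\bar p}+\lambda U_k^-\le C_Md^{-2s}. \tag{4.1}
$$
In particular $F[U_k^-]\le F^*[U_k^-]\le Cd^{-2s}$.

*Existence.* Extend $h$ to a function in $C^2(\Omega)\cap C(\overline\Omega)$ and put $W=h\rho^{s-1}$. If $k<h$ on $\partial\Omega$, then $U_k^--C_k$ is a subsolution below $W$ for large $C_k$. If $k>h$ on $\partial\Omega$, then $U_k^++C_k$ is a supersolution above $W$. Lemma 2.4 gives one solution lying between all these barriers. Since $k$ can be taken uniformly close to $h$, this solution has boundary datum $h$.

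*Uniqueness and monotonicity.* Let $u,v$ be solutions with data $h\le h'$. We show that $u\le v$.

If $p\ge1$, take a constant $k<\min h$ and $w=U_k^--C$ with $F^*[w]\le f$. By (2.2) and Lemma 2.1, $(1-\varepsilon)u+\varepsilon w\le v$. Let $\varepsilon\to0$.

If $p<1$, fix $\delta>0$ and choose $M$ such that $|q+q'|^p\le|q|^p+\delta+M|q'|$ for all $q,q'$. By (4.1), for large $C$ the function $w=U_{-1}^--C$ satisfies $-\mathcal M^-w+M|Dw|+\lambda w\le0$. Then $F[u+\varepsilon w]\le f+\delta$. Hence $u+\varepsilon w-C'\delta$ is a subsolution, with $C'$ independent of $\varepsilon$ and $\delta$. By Lemma 2.1 it lies below $v$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

## 5. A universal upper bound

Write $p'=p/(p-1)$, so that $\beta/p'=1-2s/p$.

**Lemma 5.1.** *Let $1<p<2s$ and let $u$ be a subsolution. For $y\in\Omega$ put $r=d(y)/4$ and*
$$J(y)=1+\int_\Omega\frac{r^{2s}u^+(z)}{(r+|z-y|)^{N+2s}}\,dz .$$
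*Then*
$$\sup_{B_{2r}(y)}u^+\le\max_{\overline B_r(y)}u^++C\big(r^\beta+r^{\beta/p'}J(y)^{1/p}\big).$$

*Proof.* Fix $n\ge N$ with $(n+1)p\ge n+2s$. On $B_{3r}(y)$ let
$$\varphi(x)=\max_{\overline B_r(y)}u^++M\big(3-|x-y|/r\big)^{-n}.$$
Suppose $u-\varphi$ is positive somewhere. Then it has a positive maximum at a point $x_0$ with $t:=3-|x_0-y|/r\in(0,2)$. Use $\varphi$, plus a constant, as a test function in $B_{rt/4}(x_0)$.

This ball contributes at most $CMr^{-2s}t^{-n-2s}$ to each $L_{ij}$. Outside it we have $r+|z-y|\le Ct^{-1}|z-x_0|$. Since $u(x_0)>0$, the outer region contributes at most $Cr^{-2s}t^{-N-2s}J(y)-\lambda_0u(x_0)$. Using $\lambda+\lambda_0>0$ and $f(x_0)\le Cr^{-2s}$, we obtain
$$
(M/r)^pt^{-(n+1)p}\le Cr^{-2s}\big(Mt^{-n-2s}+J(y)t^{-N-2s}\big).
$$
Hence $M^p\le Cr^{p-2s}(M+J(y))$. This fails for $M=C'(r^\beta+r^{\beta/p'}J(y)^{1/p})$ with $C'$ large. For that $M$ we have $u\le\varphi$, which proves the lemma. ∎

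**Lemma 5.2.** *Let $p_1<p<2s$. Every subsolution satisfies $u^+=O(d^\tau)$ for all $\tau<\beta$.*

*Proof.* In this proof constants may depend on $u$. For $\xi\in\partial\Omega$ and $n\ge0$ put
$$
t_n=(4/5)^n\delta_0,\qquad y_n=\xi+t_n\nu(\xi),\qquad S_n(\xi)=\max_{\overline B_{t_n/4}(y_n)}u^+,\qquad J_n(\xi)=J(y_n).
$$
The ball defining $S_n$ contains $\xi+t\nu(\xi)$ for $t_{n+1}\le t\le t_n$. The ball defining $S_{n+1}$ lies in $B_{t_n/2}(y_n)$. Since $S_0$ is bounded, Lemma 5.1 gives
$$
S_n\le C+C\sum_{i<n}\big(t_i^\beta+t_i^{\beta/p'}J_i^{1/p}\big). \tag{5.1}
$$

*Step 1: integrals along normals are bounded.* Let
$$Y(\xi)=\int_0^{\delta_0}u^+(\xi+t\nu(\xi))\,dt.$$
Then $Y\in L^1(\partial\Omega)$, because $u\in L^1(\Omega)$. If $z=\xi'+t\nu(\xi')$ with $0<t<\delta_0$, then $|\xi-\xi'|\le2(t_i+|z-y_i|)$. Also $u^+$ is bounded on $\{d\ge\delta_0\}$. Therefore
$$
J_i\le C+Ct_i^{-1}P_iY,\qquad P_iY(\xi):=\int_{\partial\Omega}\frac{t_i^{1+2s}\,Y(\xi')}{(t_i+|\xi-\xi'|)^{N+2s}}\,d\xi'. \tag{5.2}
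$$
The kernel of $P_i$ is symmetric, and its integral in either variable is bounded uniformly in $i$. So $P_i$ is bounded on $L^q(\partial\Omega)$, uniformly in $i$ and in $q\in[1,\infty]$.

Since $Y\le\sum_nt_nS_n$ and $\beta>-1$, (5.1) and (5.2) yield
$$Y\le C+C\sum_it_i^{(1+\beta)/p'}(P_iY)^{1/p}.$$
The coefficients are summable. With normalized surface measure we conclude that
$$\|Y\|_{L^{pq}}\le C+C\|Y\|_{L^q}^{1/p}\qquad(q\ge1),$$
where $C$ is independent of $q$. Starting from $q=1$, the norms $\|Y\|_{L^{p^n}}$ stay bounded. Hence $Y\in L^\infty$, and (5.2) gives $J_i\le Ct_i^{-1}$ on all of $\partial\Omega$.

*Step 2: improving the exponent.* Suppose $J_i\le Ct_i^\tau$ for all $i$, where $-1\le\tau<\beta$. By (5.1), $u^+\le Cd^{\tau'}$ with $\tau'=\beta/p'+\tau/p\in(-1,\beta)$. Applying (3.1) on dyadic balls then gives $J_i\le Ct_i^{\tau'}$. Since $\beta-\tau'=(\beta-\tau)/p$, iteration starting from $\tau=-1$ proves the lemma. ∎

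**Proposition 5.3.** *Let $p_1<p\le p_2$, and let $T_+$ be as in Theorem A, so that $T_+=0$ if $p=p_2$. Let $k\in C^2(\mathbb R^N)$ satisfy $k>T_+G_0$ on $\partial\Omega$. Then every subsolution satisfies*
$$u\le k\rho^\beta+C_k,$$
*with $C_k$ independent of $u$.*

*Proof.* On $\partial\Omega$ we have $k^p|\beta|^p>kAc(\beta)$. Let $\tau<\beta$ be close to $\beta$. Then $c(\tau)>0$, and $d^{(\tau-1)p}\ge d^{\tau-2s}$ for $d\le1$. Lemma 3.1 gives
$$
F[k\rho^\tau]\ge d^{\tau-2s}\big(k^p|\tau|^p-kA(\bar x)c(\tau)-Cd^{1+\tau}\big)\ge0
$$
in a neighbourhood of $\partial\Omega$ independent of $\tau$. Thus $F[k\rho^\tau]\ge-Cd^{-2s}$ in $\Omega$, uniformly in $\tau$.

By Lemma 5.2, $u\le k\rho^\tau$ near $\partial\Omega$. Corollary 2.2 gives $u\le k\rho^\tau+C_k$, with $C_k$ independent of $u$ and $\tau$. Let $\tau\uparrow\beta$. ∎

*Proof of Theorem A(1).* For $p<p_2$, take $h=1$ in Section 4.

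Let $p\ge p_2$ and let $u$ be a subsolution. Since $|q|^{p_2}\le1+|q|^p$, $u$ is also a subsolution for the exponent $p_2$ with right-hand side $f+1$. Proposition 5.3 with small constant $k$ shows that, for each $t>0$, $u\le t\rho^{s-1}$ near $\partial\Omega$. By (3.2) and Corollary 2.2, $u\le t\rho^{s-1}+C(1+t)$ in $\Omega$. Letting $t\to0$ gives $u\le C$. ∎

## 6. Solutions growing faster than $d^{s-1}$

**Proposition 6.1.** *Let $p_1<p<p_2$, and let $v$ be a supersolution with $d^{1-s}v\to+\infty$. If $k\in C^2(\mathbb R^N)$ and $0<k<T_+G_0$ on $\partial\Omega$, then $v\ge k\rho^\beta-C_k$.*

*Proof.* We use a profile whose exponent changes slowly from $s-1$ to $\beta$. Let $b=s-1-\beta>0$, $0<\eta<(1+\beta)/2$ and $0<\varepsilon<1$. Put
$$
\phi(r)=r^{s-1}(\varepsilon+r^\eta)^{-b/\eta},\qquad y=\frac{r^\eta}{\varepsilon+r^\eta},\qquad \tau=s-1-by\in(\beta,s-1).
$$
Then
$$r\phi'=\tau\phi,\qquad r^2|\phi''|\le C\phi,\qquad \phi=r^\beta y^{b/\eta}.$$
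In particular $\|\phi\|_{-\beta}\le C$. All constants $C$ below are independent of $\varepsilon$ and $\eta$ until $\eta$ is fixed.

*Step 1: one-dimensional estimates.* Using $\log(1+x)\le x$ and $e^{-x}\ge1-x$, for $t>0$ we have
$$
\frac{\phi(rt)}{\phi(r)}=t^{s-1}\big(1+y(t^\eta-1)\big)^{-b/\eta}\ge t^\tau\Big(1-\frac{by}\eta\big(t^\eta-1-\eta\log t\big)\Big).
$$
Moreover $0\le t^\eta-1-\eta\log t\le\eta^2(\log t)^2\max(t^\eta,1)$. Integrating against $|t-1|^{-1-2s}$ gives $\Lambda\phi\ge r^{-2s}\phi\,(c(\tau)-C\eta y)$. By convexity of $c$ we have $c(\tau)\ge|c'(s-1)|by$. Hence
$$
\Lambda\phi\ge(1-C\eta)\,c(\tau)r^{-2s}\phi,\qquad\text{and}\qquad c(\tau)\ge C^{-1}r^\eta\ \text{ for }r\le1. \tag{6.1}
$$

The function $\gamma(y)=c(s-1-by)$ is positive on $(0,1]$ and has a simple zero at $0$. So $y\gamma'/\gamma$ is bounded on $(0,1]$, and therefore $\gamma(y)\ge\gamma(1)y^n$ for all large $n$. For small $\eta$ this gives
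$$
|\phi'|^p=|\tau|^py^{b(p-1)/\eta}\,r^{-2s}\phi\le T_+^{1-p}\,c(\tau)r^{-2s}\phi. \tag{6.2}
$$

*Step 2: passing to $\Omega$.* Fix $x$ with $r=d(x)$ small. Using a cutoff at scale $r$, write $\phi=\phi_1+\phi_2$, with $\phi_1$ supported in $[0,2r]$ and $\phi_2$ supported in $[r,\infty)$. Since $t^{-\beta}\phi(t)$ increases and $t^{1-s}\phi(t)$ decreases,
$$\|\phi_1\|_{-\beta}\le Cr^{-\beta}\phi(r),\qquad \|\phi_2\|_{1-s}\le Cr^{1-s}\phi(r).$$
Apply Lemma 3.1 to each part. Since $1+\beta<s$, the total error is at most $Cr^{1+\beta-2s}\phi(r)$. With (6.1) and (6.2) we get, at $x$,
$$
F[k\phi(\rho)]\le k\,r^{-2s}\phi(r)\Big[\Big((k/T_+)^{p-1}-(1-C\eta)A(\bar x)\Big)c(\tau)+Cr^{1+\beta}\Big].
$$
Fix $\eta$ so small that the coefficient of $c(\tau)$ is at most a negative constant near $\partial\Omega$. Since $c(\tau)\ge C^{-1}r^\eta$ and $\eta<1+\beta$, the right-hand side is negative in a neighbourhood of $\partial\Omega$ independent of $\varepsilon$. So $F[k\phi(\rho)]\le Cd^{-2s}$ in $\Omega$, uniformly in $\varepsilon$.

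For each $\varepsilon$ we have $\phi(r)=O(r^{s-1})$, so $v\ge k\phi(\rho)$ near $\partial\Omega$. Corollary 2.2 gives $v\ge k\phi(\rho)-C_k$. Let $\varepsilon\to0$. ∎

*Proof of Theorem A(3) and of the last assertion of Theorem C.* The range $p\ge p_2$ is excluded by Theorem A(1).

Let $p_1<p<p_2$. The solutions $u_t$ increase with $t$, and Proposition 5.3 bounds them above by a fixed integrable function. By Lemma 2.3 they converge to a solution $u_\infty$. Since $u_\infty\ge u_t$ for all $t$, we have $d^{1-s}u_\infty\to\infty$.

Let $v$ be any solution with $d^{1-s}v\to\infty$. Propositions 5.3 and 6.1 give $v=(T_+G_0(\bar x)+o(1))d^\beta$. Let $u$ be any subsolution. By (2.2) with $w=-C$, the function $(1-\varepsilon)u-\varepsilon C$ is a subsolution. By Proposition 5.3 it lies below $v$ near $\partial\Omega$, and hence everywhere. So $u\le v$. This proves maximality, and therefore uniqueness.

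Finally, let $p\le p_1$, and suppose that $v$ is a solution with $d^{1-s}v\to\infty$. For every exponent in $(p_1,p_2)$, $v$ is a supersolution of the corresponding equation with right-hand side $f-1$. Proposition 6.1 therefore shows that $v/d^\tau\to\infty$ for every $\tau\in(-1,0)$.

Let $-1<\tau<-1/2$ and $d=d(x)<\delta_0$. The ball $B_{d/2}(x)$ contributes $O(d^{\tau-2s})$ to $L_{ij}\rho^\tau(x)$. Outside that ball we use $\rho^\tau\ge0$ together with
$$\int_{\Omega\cap B_{d/2}(\bar x)}\rho^\tau\ge \frac{d^{N+\tau}}{C(1+\tau)}.$$
This gives
$$
L_{ij}\rho^\tau\ge\Big(\frac1{C(1+\tau)}-C\Big)d^{\tau-2s},
$$
with $C$ independent of $\tau$. On $\{d\ge\delta_0\}$, positivity of $\rho^\tau$ gives $L_{ij}\rho^\tau\ge-C$, again uniformly. Also $(\tau-1)p\ge\tau-2s$, because $p\le p_1$. Hence $F[\rho^\tau]\le C$ in $\Omega$, uniformly for $\tau$ near $-1$.

Corollary 2.2 gives $v\ge\rho^\tau-C$. Letting $\tau\downarrow-1$ we obtain $v\ge\rho^{-1}-C$, which contradicts $v\in L^1(\Omega)$. ∎

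## 7. The range $p_2\le p\le2s$

The logarithmic correction at $p_2$ is analogous to the one found by Aviles [2] for isolated singularities of the Lane–Emden equation.

We multiply $\Phi$, $\Psi$ and the function $\Theta$ below by a fixed smooth cutoff that equals $1$ near $r=0$ and has small support. Since $\beta\ge s-1>-1/2$, they become profiles with finite $\|\cdot\|_{1/2}$ norm. For a profile $v$ put
$$E[v]=-\Lambda v-|v'|^p.$$

### 7.1. One-dimensional computations

**Lemma 7.1.** *Let $-1<\beta\le0$, $\alpha\in\mathbb R$ and $0<r_0\le e^{-1}$. Let $v$ be a profile with $v(r)=r^\beta g(\ell)$ for $r<r_0$. Assume that $|g^{(j)}(\ell)|\le M\ell^{\alpha-j}$ there for $0\le j\le3$, and that $|v|\le M$ on $[r_0,\infty)$. Then, for $r<r_0^2$,*
$$
\Lambda v(r)=r^{\beta-2s}\Big(c(\beta)g-c'(\beta)g'+\tfrac12c''(\beta)g''+O(M\ell^{\alpha-3})\Big).
$$

*Proof.* We have
$$r^{2s-\beta}\Lambda v(r)=\mathrm{P.V.}\int_{\mathbb R}\big(r^{-\beta}v(rt)-g(\ell)\big)|t-1|^{-1-2s}dt.$$
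For $t>0$, replace $r^{-\beta}v(rt)$ by $t^\beta\big(g(\ell)-g'(\ell)\log t+\frac12g''(\ell)\log^2t\big)$. This produces the three main terms.

For $|\log t|\le\ell/2$, Taylor's formula bounds the error of this replacement by $CM\ell^{\alpha-3}t^\beta|\log t|^3$, which is integrable against the kernel. For $|\log t|>\ell/2$, both expressions are at most $CM\max(1,t^\beta)|\log t|^{|\alpha|+2}$ in absolute value. That region therefore contributes $O(Mr^\epsilon)$ for some $\epsilon>0$. ∎

**Lemma 7.2.** *There is a profile $\Theta=o(\Psi)$, with $\|\Theta\|_{1/2}<\infty$ and $\Theta'=O(|\Phi'|)$ near $0$, such that $v_\pm=\Phi-k\Psi\pm\Theta$ satisfy*
$$\Lambda v_\pm<0,\qquad E[v_+]>0>E[v_-]$$
*for small $r$, uniformly for $k$ in bounded subsets of $\mathbb R$.*

*Proof.* **The case $p_2<p<2s$.** Let $Q(\tau)=p\tau c(\beta)/\beta-c(\tau)$. This function is strictly concave, and
$$Q(\beta)=(p-1)c(\beta)<0<Q(0).$$
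So $Q$ has exactly one zero $\sigma$ in $(\beta,0)$, and $Q>0$ on $(\sigma,0]$. Take $\Theta=r^\theta$ with $\sigma<\theta<\min(0,2\sigma-\beta)$.

The cutoff changes $\Lambda v_\pm$ by $O(1)$, and $\Lambda v_\pm\sim Tc(\beta)r^{\beta-2s}<0$. Since $(T|\beta|)^{p-1}=c(\beta)/\beta$, the leading terms of $E[v_\pm]$ cancel. Expanding $|v_\pm'|^p$ and using $Q(\sigma)=0$ gives
$$E[v_\pm]=\pm Q(\theta)r^{\theta-2s}+O(r^{2\sigma-\beta-2s})+O(1).$$
This has the required sign.

**The critical cases.** Take $\Theta=r^\beta\ell^{\alpha-3/2}$. Then $v_\pm=r^\beta g(\ell)$, where
$$
g=T\ell^\alpha(1+w),\qquad \ell w=\mu\log\ell-k/T\pm\ell^{-1/2}/T.
$$
Primes on $g$ and $w$ denote derivatives in $\ell$. We have $v_\pm'=r^{\beta-1}(\beta g-g')$. We use Lemma 7.1 and (1.1), and write $\mathcal R$ for any term that is $O(\ell^{-2}\log^2\ell)$.

If $p=p_2$, then $\alpha=-1/(p-1)$ and $p\alpha=\alpha-1$. By the choice of $T$,
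$$P:=\alpha c'(\beta)T\,r^{\beta-2s}\ell^{\alpha-1}=\big((1-s)Tr^{\beta-1}\ell^\alpha\big)^p>0.$$
We find
$$
-\Lambda v_\pm=P\Big(1+w-(p-1)\ell w'+\frac{\alpha-1}{s\ell}+\mathcal R\Big),\qquad
|v_\pm'|^p=P\Big(1+pw+\frac{\alpha-1}{(1-s)\ell}+\mathcal R\Big).
$$
Here $(\alpha-1)\big(\frac1s-\frac1{1-s}\big)=(p-1)\mu$.

If $p=2s$, then $\alpha=p/(p-1)$. By the choice of $T$,
$$P:=\frac T{2s}\,r^{-2s}\ell^\alpha=\big(\alpha Tr^{-1}\ell^{\alpha-1}\big)^p>0.$$
We find
$$
-\Lambda v_\pm=P\Big(1+w+\frac{2s\alpha c'(0)}\ell+\mathcal R\Big),\qquad
|v_\pm'|^p=P\big(1+pw+(p-1)\ell w'+\mathcal R\big).
$$
Here $2s\alpha c'(0)=(p-1)\mu$.

In both cases $\Lambda v_\pm<0$ for small $r$, and
$$
E[v_\pm]=(p-1)P\Big(\frac\mu\ell-(\ell w)'+\mathcal R\Big)=(p-1)P\Big(\pm\frac{\ell^{-3/2}}{2T}+\mathcal R\Big).
$$
This has the required sign. ∎

### 7.2. Transfer to $\Omega$

Consider a finite sum $U=-G\sum_nk_n\phi_n(\rho)$, where $k_n\in C^2(\mathbb R^N)$, $\|\phi_n\|_{1/2}\le C$, and $|\phi_n'|\le C|\Phi'|$ near $0$. Fix $x$ with $r=d(x)$ small, and freeze the coefficients by setting $v=\sum_nk_n(x)\phi_n$. We claim that
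$$
\Lambda v(r)\le0\quad\Longrightarrow\quad F[U](x)=-G(x)^pE[v](r)+O(r^{-2s}). \tag{7.1}
$$
The error is uniform over profiles satisfying these bounds.

Indeed, Lemma 3.1 and the sign of $\Lambda v$ give $\mathcal IU=-A(\bar x)G\Lambda v+O(r^{-2s})$. Since $A(\bar x)=G^{p-1}+O(r)$ and $\Lambda v=O(r^{-1/2-2s})$, we get
$$-\mathcal IU=G^p\Lambda v+O(r^{-2s}).$$
Next, $|DU|=G|v'|+O(r^{-1/2})$ and $|v'|^{p-1}\le Cr^{1-2s}\ell$. So $|DU|^p=G^p|v'|^p+O(r^{-2s})$. Finally $\lambda U=O(r^{-1/2})$. This proves (7.1).

### 7.3. Proof of Theorem B

*Part (1).* For $k\in C^2(\mathbb R^N)$ put
$$U_k^\pm=G\big(-\Phi(\rho)+k\Psi(\rho)\pm\Theta(\rho)\big).$$
Lemma 7.2 and (7.1) give $F[U_k^-]\le Cd^{-2s}$ and $F[U_k^+]\ge-Cd^{-2s}$. Since $d\,\Phi(d)\to0$, both functions satisfy (1.2) with datum $G_0k$.

Extend $h$ to a function in $C^2(\Omega)\cap C(\overline\Omega)$, and put $W=-G\Phi(\rho)+h\Psi(\rho)$. If $G_0k<h$ on $\partial\Omega$, then $U_k^--C_k$ is a subsolution below $W$ for large $C_k$. If $G_0k>h$ on $\partial\Omega$, then $U_k^++C_k$ is a supersolution above $W$. Lemma 2.4 gives a solution between all these barriers. Since $G_0k$ can be taken uniformly close to $h$, this solution satisfies (1.2).

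*Part (2).* Suppose $\mathcal I=\mathcal M^-$, so that $F^*=F$. Let $u,v$ be solutions with datum $h$. Take a subsolution $w=U_k^--C_k$ with $G_0k<h$. By (2.2) and Lemma 2.1, $(1-\varepsilon)u+\varepsilon w\le v$. Hence $u\le v$, and by symmetry $u=v$.

For general $\mathcal I$, let $\mathcal S_t$ be the set of solutions with datum $h+t$. If $t<t'$, Lemma 2.1 shows that every element of $\mathcal S_t$ lies below every element of $\mathcal S_{t'}$. So for fixed $x$, the open intervals
$$\Big(\inf_{u\in\mathcal S_t}u(x),\ \sup_{u\in\mathcal S_t}u(x)\Big),\qquad t\in\mathbb R,$$
are pairwise disjoint, and only countably many are nonempty. Let $x$ range over a countable dense subset of $\Omega$. By continuity of solutions, $\mathcal S_t$ is a singleton for all but countably many $t$.

*Part (3).* Let $\kappa_0,\kappa_1$ be both in $(0,1)$, or both in $(1,\infty)$. Let $Z$ be smooth and monotone, with $Z=\kappa_0$ on $(-\infty,0]$ and $Z=\kappa_1$ on $[1,\infty)$. For $0<\eta<1$ and $n\ge1$ put
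$$\zeta_n(\ell)=Z(\eta\log\ell-n),\qquad v_n=\zeta_n(\ell)\,\Phi.$$
Then $|\zeta_n^{(j)}|\le C\eta\ell^{-j}$ for $j=1,2,3$, and $\|v_n\|_{1/2}\le C$. Apply Lemma 7.1, with $\alpha=0$ in the noncritical case. As $r\to0$, uniformly in $n$,
$$
-\Lambda v_n=|\Phi'|^p\big(\zeta_n+O(\eta)+o(1)\big),\qquad |v_n'|=|\Phi'|\big(\zeta_n+O(\eta)\big).
$$
The quantity $\zeta_n-\zeta_n^p$ stays away from $0$. Fix $\eta$ small. Then (7.1) gives, uniformly in $n$,
$$
F[-Gv_n(\rho)]\le Cd^{-2s}\ \text{ if }\kappa_0,\kappa_1<1,\qquad F[-Gv_n(\rho)]\ge-Cd^{-2s}\ \text{ if }\kappa_0,\kappa_1>1. \tag{7.2}
$$
Note that $v_n=\kappa_1\Phi$ near $0$, while $v_n\to\kappa_0\Phi$ pointwise as $n\to\infty$.

Suppose the lower limit in part (3) exceeds $-1$. Then $u\ge-\kappa_1G\Phi(\rho)$ near $\partial\Omega$ for some $\kappa_1\in(0,1)$. Apply Corollary 2.2 with (7.2) and let $n\to\infty$. This gives
$$u\ge-\kappa_0G\Phi(\rho)-C_{\kappa_0}\quad\text{for every }\kappa_0\in(0,1).$$
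So $u^-=o(\Phi(d))$. Now let $U=-\frac12G\Phi(\rho)$. By (7.2) with $\kappa_0=\kappa_1=\frac12$, we have $F[tU]\le tF[U]\le Cd^{-2s}$ for $0<t<1$. Corollary 2.2 gives $u\ge tU-C$, and letting $t\to0$ shows that $u$ is bounded below. By Theorem A(1), $u$ is bounded, contrary to assumption.

Suppose instead that the upper limit is less than $-1$. The same argument with $\kappa_0,\kappa_1>1$ gives $u/\Phi(d)\to-\infty$. Let $U=-2G\Phi(\rho)$. For $t\ge1$ we have $F[tU]\ge tF[U]\ge-Ctd^{-2s}$. Corollary 2.2 gives $u\le t(U+C)$ for all $t\ge1$. This is impossible at a point where $U+C<0$. ∎

## 8. The range $p>2s$

It remains to prove Theorem A(2). Existence for $p\le2s$ follows from Theorem C with $h=-1$ and from Theorem B.

Let $p>2s$, so that $0<\beta<1$ and $\gamma:=1-2s/p>0$. We use a cusp barrier of the kind used for Hölder estimates in [7, 6].

Let $u$ be a subsolution. By Theorem A(1), $u\le C_0$ for some $C_0\ge0$. Put $v=C_0+1-u$, so that $v\ge1$ in $\Omega$. Fix $y\in\Omega$ with $r=d(y)/4\le1$. On $B_{3r}(y)$ let
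$$\varphi(x)=M\psi\Big(\frac{x-y}r\Big),\qquad \psi(z)=|z|^\beta+(9-|z|^2)^{-1}.$$
Suppose that $u-u(y)-\varphi$ has a positive maximum at $x_0$. Then $t=|x_0-y|/r\in(0,3)$ and $u(y)<u(x_0)\le C_0$.

For $|z-x_0|<r(3-t)/2$ we have $u(z)-u(x_0)\le\varphi(z)-\varphi(x_0)$. For all other $z\in\mathbb R^N$ we have $u(z)-u(x_0)\le v(y)$. We estimate the second differences of $|z|^\beta$ by scaling, and those of the other term of $\psi$ by its Hessian. This bounds the nonlocal term in the viscosity inequality by
$$Cr^{-2s}\Big(M\big(t^{\beta-2s}+(3-t)^{-1-2s}\big)+v(y)(3-t)^{-2s}\Big).$$
Moreover $f(x_0)-\lambda u(x_0)\le Cr^{-2s}v(y)$, and
$$|D\varphi(x_0)|^p\ge C^{-1}(M/r)^p\big(t^{\beta-2s}+(3-t)^{-2p}\big).$$
Since $2p>1+2s$, it follows that $M^p\le Cr^{p-2s}(M+v(y))$. This fails for $M=C'r^\gamma v(y)$ with $C'$ large. For that $M$ we have $u\le u(y)+\varphi$, and so
$$
\big(1-Cd(y)^\gamma\big)\,v(y)\le v(x)\qquad\text{whenever }|x-y|\le d(y)/4. \tag{8.1}
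$$

Choose $\delta<\delta_0/2$ with $C(2\delta)^\gamma\le1/2$. Averaging (8.1) over $x$ and using $v\in L^1(\Omega)$ shows that $v$ is bounded on $\{\delta\le d\le2\delta\}$.

If $d(y)<\delta$, apply (8.1) successively to the points $y_n=\bar y+(5/4)^nd(y)\nu(\bar y)$ until $d(y_n)\ge\delta$. The sum of the numbers $d(y_n)^\gamma$ is bounded independently of $y$. So the product of the factors $1-Cd(y_n)^\gamma$ is bounded below by a positive constant. Hence $v$ is bounded, and so is $u$. ∎
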